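# Exact persisting correlation of a central spin in an infinite spin bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin 1/2 coupled to a bath of spins keeps part of its polarization forever. For inhomogeneous couplings, this part has been estimated numerically and bounded from below. We determine it exactly for the infinite quantum bath, with or without magnetic field. It is the mean square of an averaged winding parity, and polynomials in the known constants of motion exhaust it. For couplings spread exponentially between $1$ and $e^{-x}$, we prove that at zero field it decays as $x^{-\alpha}$, up to logarithmic factors, with $\alpha=(\sqrt{17}-1)/4\approx0.781$. This replaces the proposed law $\ln(x)/x$.

## I. Introduction

An electron spin in a quantum dot loses its coherence mainly through the hyperfine coupling to many nuclear spins. The standard description is the central spin model (CSM), whose integrability was found by Gaudin [1]. A basic quantity is the long-time average $S_\infty$ of the central spin autocorrelation at infinite temperature.

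A frozen nuclear field gives $S_\infty=1/12$ at zero external field [2]. Inhomogeneous couplings make this field move slowly. Erlingsson and Nazarov derived classical equations for this motion [3]. Chen, Bergman, and Balents observed that the averaged field points along the total spin, and they approximated its length under a quasi-ergodic assumption [4]. Finite classical baths have been solved with the Lax vector [5]. Numerical work covers small quantum baths by Bethe ansatz [6] and very large baths by classical or effective dynamics [7,8].

Rigorous results rest on Mazur's inequality [9], which Uhrig *et al.* applied to the CSM [10]. The strongest bounds known to us are those of Seifert *et al.* [11]. That work left three questions open. The existence of the infinite-bath limit was inferred by extrapolating bounds. The zero-field bounds were not tight, so that relevant conserved operators appeared to be missing. Finally, an approximate "field-field" bound was fitted to $\ln(x)/x$ for a large spread $x$ of the couplings, and it remained undecided whether it is a bound at all.

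We answer these three questions. First, we prove that the limit exists and give an exact formula for it, Eq. (17). Second, we show that no constant of motion is missing. Third, we show that the field-field expression is not a lower bound, and we derive the true decay exponent, Eq. (34).

Section II introduces the model and the method. Section III treats the infinite bath, and Sec. IV derives explicit two-sided bounds. Widely spread couplings are the subject of Sec. V, and Sec. VI concludes. Technical estimates are collected in the Appendixes.

## II. Model and Method

### A. Model

All spins have $S=1/2$, and

$$H=\mathbf S_0\cdot\hat{\mathbf b},\qquad \hat{\mathbf b}=\sum_{k=1}^NJ_k\mathbf S_k-h\mathbf e_z,\qquad J_k=\frac{2a_k}{\sqrt N}.\tag{1}$$

The numbers $a_k\in[0,1]$ may depend on $N$. We assume that their empirical distribution converges weakly to a probability measure $\rho$ without an atom at $0$. Then $\sum_kJ_k^2\to J_Q^2=4\int a^2d\rho$. The field $h$ is fixed. The couplings of Ref. [11] correspond to

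$$a_k=e^{-kx/N}.\tag{2}$$

With $\langle\cdot\rangle$ the normalized trace, we study

$$S_\infty^{(N)}=\lim_{T\to\infty}\frac1T\int_0^T\langle S_0^z(t)S_0^z\rangle\,dt .$$

The long-time limit is taken before $N\to\infty$. The letters $c,C$ denote positive constants that may change from line to line.

### B. Method

Let $\|X\|^2=\langle X^\dagger X\rangle$, and let $P$ be the orthogonal projection onto the operators commuting with $H$. It is the time average. Hence $Y=PS_0^z$ has operator norm at most $1/2$, and $S_\infty^{(N)}=\|Y\|^2$. Applying $P$ to $HS_0^z+S_0^zH=\hat b^z/2$ gives

$$P\hat b^z=4HY.\tag{3}$$

Mazur's inequality uses that $P$ fixes conserved operators. We also use that it annihilates commutators with $H^2$. For every conserved $\hat\Gamma$ and every operator $\hat G$,

$$\|P\hat b^z-\hat\Gamma\|\le\|\hat b^z-\hat\Gamma-i\sqrt N[H^2,\hat G]\|.\tag{4}$$

The right side is a static quantity, and we will make it arbitrarily small.

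For continuous $f$, define $\hat{\boldsymbol\xi}(f)=2N^{-1/2}\sum_kf(a_k)\mathbf S_k$. Then

$$[\hat\xi^x(f),\hat\xi^y(g)]=\frac{2i}{\sqrt N}\hat\xi^z(fg)\quad\text{(and cyclic)},\qquad H^2=\frac{\hat{\mathbf b}^2}4-\frac{\mathbf S_0\cdot\hat{\boldsymbol\xi}(a^2)}{\sqrt N}.\tag{5}$$

In the trace of a fixed product of these operators, a site occurring once gives zero. Terms in which a site occurs three or more times vanish as $N\to\infty$. Only pair contractions survive, as noted in Ref. [11]. Traces of polynomials therefore converge to expectations $\mathbb E$ over centered Gaussian vectors $\boldsymbol\xi(f)$, whose three components are independent and have covariance $\int fg\,d\rho$.

Put $\mathbf b=\boldsymbol\xi(a)-h\mathbf e_z$, $b=|\mathbf b|$, and $\mathbf n=\mathbf b/b$. Let $G$ be a polynomial in finitely many $\boldsymbol\xi(f)$, and let $\hat G$ be any operator ordering of it. By Eq. (5), $i\sqrt N[H^2,\hat G]$ equals an ordering of $\mathcal LG$ up to $O(N^{-1/2})$ in norm. Here $\mathcal L$ is the derivative along the flow

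$$\dot{\boldsymbol\xi}(f)=\mathbf b\times\boldsymbol\xi(af).\tag{6}$$

This is the continuum form of the equations of Refs. [3,4]. We use it only to construct trial operators for Eq. (4), so no adiabatic approximation is made.

## III. Limit of infinite spin bath

### A. Conserved quantities

Let $\|\xi\|$ be the norm of $\boldsymbol\xi$ as a functional on the Sobolev space $H^1[0,1]$. Appendix A proves two facts.

**(A)** The norm $\|\xi\|$ has all exponential moments. The flow (6) exists for all times, preserves $b$ and the Gaussian measure, and obeys $\|\xi_t\|\le C(1+b|t|)\|\xi_0\|$.

By the ergodic theorem, time averages along the flow then exist almost surely and in $L^2$. We denote them by an overbar. They are the conditional expectations given all invariant functions.

**(B)** The difference $b^z-\overline{b^z}$ is an $L^2$ limit of functions $\mathcal LG$ with polynomial $G$.

For $\lambda\notin[0,1]$ we use the Lax vector [3,5] and its bilinear square,

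$$\mathbf L(\lambda)=\boldsymbol\xi(f_\lambda)-h\mathbf e_z,\qquad f_\lambda(a)=\frac{\lambda a}{\lambda-a},\qquad Q(\lambda)=\mathbf L(\lambda)\cdot\mathbf L(\lambda).\tag{7}$$

Since $af_\lambda=\lambda(f_\lambda-a)$,

$$\dot{\mathbf L}=\lambda\,\mathbf b\times\mathbf L.\tag{8}$$

Thus the random analytic function $Q$ is conserved, and $Q(\infty)=b^2>0$. For $h=0$, the vector $\boldsymbol\xi(1)$ is conserved too.

Both have exactly conserved quantum counterparts. That of $\boldsymbol\xi(1)$ is $2N^{-1/2}$ times the total spin. That of $Q(\lambda)$, for $\lambda<0$, is

$$\hat Q(\lambda)=\Big(\hat{\boldsymbol\xi}(f_\lambda)-h\mathbf e_z-\frac{2\lambda}{\sqrt N}\mathbf S_0\Big)^2=\Big(\sum_{k=0}^N\frac{\mathbf S_k}{u-\epsilon_k}-h\mathbf e_z\Big)^2,\tag{9}$$

with $u=-\sqrt N/(2\lambda)$, $\epsilon_0=0$, and $\epsilon_k=-1/J_k$. Up to a constant, this is $\sum_l2H_l/(u-\epsilon_l)$ with the commuting Gaudin operators $H_l=\sum_{k\ne l}\mathbf S_l\cdot\mathbf S_k/(\epsilon_l-\epsilon_k)-hS_l^z$ [1,11]. Since $H_0=H$, it is conserved. Coinciding or vanishing couplings are covered by continuity.

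### B. Time averages from winding numbers

We now compute $\overline{\mathbf n}$. The argument combines subharmonicity, familiar from Lyapunov exponents [12], with Brownian excursions [13]. For finitely many distinct couplings, the harmonic function constructed below corresponds to the imaginary part of the quasimomentum of finite-gap theory, see, e.g., Ref. [14].

Let $X_\tau$ be a Brownian motion in $\mathbb R^4$, independent of the bath, and put

$$Z_\tau=X^1_\tau+i\,|(X^2_\tau,X^3_\tau,X^4_\tau)|.$$

We write $\mathsf E_\lambda$ for the average over paths with $Z_0=\lambda$, where $\operatorname{Im}\lambda>0$ or $\lambda<0$. Functions of $\lambda$ are thereby regarded as functions on $\mathbb R^4$. In the upper half-plane, $F$ is harmonic in this four-dimensional sense exactly if $F\operatorname{Im}\lambda$ is harmonic in the plane.

The path tends to infinity. At positive times it avoids the real axis and the zeros of $Q$, because these correspond to a line and to countably many two-spheres in $\mathbb R^4$. A root $q$ of $q^2=Q(\lambda)\ne0$ can therefore be continued along the path, and $q_\tau/b\to\pm1$. Define

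$$\kappa(\lambda,q)=\mathsf E_\lambda\Big[\lim_{\tau\to\infty}q_\tau/b\Big].\tag{10}$$

This function depends on the bath only through $Q$. It is odd in $q$ and bounded by $1$. By the Markov property it is harmonic in $\mathbb R^4$, locally on each sheet.

Let $\mathbf m(\lambda,q)=\psi^\dagger\boldsymbol\sigma\psi/|\psi|^2$, where $\psi$ is an eigenvector of $\mathbf L(\lambda)\cdot\boldsymbol\sigma$ with eigenvalue $q$. We claim that almost surely, for $\operatorname{Im}\lambda>0$,

$$\kappa_T(\lambda,q):=\frac1T\int_0^T\mathbf n_t\cdot\mathbf m_t(\lambda,q)\,dt\ \longrightarrow\ \kappa(\lambda,q).\tag{11}$$

Fix a bath configuration with $b>0$ and $\overline{\|\xi\|}<\infty$. The proof has three steps.

*Limits of $\kappa_T$ are harmonic.* Let $\dot U=-\frac i2\lambda(\mathbf b_t\cdot\boldsymbol\sigma)U$ with $U_0=1$. Then $U_t$ is entire in $\lambda$ and has determinant one. By Eq. (8), $\mathbf L_t\cdot\boldsymbol\sigma=U_t(\mathbf L_0\cdot\boldsymbol\sigma)U_t^{-1}$.

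On a small closed disk without zeros of $Q$, choose nonvanishing holomorphic eigenvectors $\psi^\pm$ of $\mathbf L_0\cdot\boldsymbol\sigma$ with eigenvalues $\pm q$. The functions

$$v_T^\pm=\frac{\ln|U_T\psi^\pm|^2}{bT}=\operatorname{Im}\lambda\;\kappa_T(\lambda,\pm q)+O(1/T)$$

are subharmonic in the plane. The second equality follows by differentiating $\ln|U_t\psi^\pm|^2$ in $t$.

The spectral projector $\frac12(1+\mathbf L_T\cdot\boldsymbol\sigma/q)$ has the norm $|U_T\psi^+||U_T\psi^-|/|\det(\psi^+,\psi^-)|$. This norm is at least $1$, and it is $O(T)$ by (A). Hence $v_T^++v_T^-\to0$ uniformly on the disk.

Let $p_T^\pm$ be the harmonic functions with the boundary values of $v_T^\pm$. Both differences $p_T^\pm-v_T^\pm$ are nonnegative. Their sum tends to zero uniformly by the maximum principle, so each of them does. Thus $\kappa_T\operatorname{Im}\lambda$ approaches a uniformly bounded family of harmonic functions.

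By a diagonal argument, every sequence $T\to\infty$ has a subsequence along which $\kappa_T$ converges locally uniformly on both sheets. The limit $F$ is harmonic in $\mathbb R^4$, and $|F|\le1$.

*Their values at infinity are fixed.* We have $\mathbf L_t\cdot\mathbf m_t=q$, and $|\mathbf L_t-\mathbf b_t|\le C\|\xi_t\|/|\lambda|$ for $|\lambda|\ge2$. Therefore $|F-q/b|\le C\overline{\|\xi\|}/(b|\lambda|)$.

*These properties determine $F$.* The process $F(Z_\tau,q_\tau)$ is a bounded martingale with limit $\lim q_\tau/b$. Hence $F=\kappa$, which proves Eq. (11).

For $\lambda<0$, put $\mathbf u(\lambda)=\mathbf L/|\mathbf L|$ and $\kappa(\lambda)=\kappa(\lambda,|\mathbf L|)$. Approach such a point from above, using the principal root $q$. Then $\mathbf m\to\mathbf u$ boundedly, and time averaging is a contraction in $L^2$. We obtain

$$\overline{\mathbf n\cdot\mathbf u(\lambda)}=\kappa(\lambda)=\mathsf E_\lambda(-1)^\nu,\tag{12}$$

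where $2\pi\nu$ is the total change of $\arg Q(Z_\tau)$ along the path. The right side depends only on the invariant $Q$, so that also

$$\kappa(\lambda)=\mathbb E[\mathbf n\cdot\mathbf u(\lambda)\mid Q].\tag{13}$$

Finally let $\lambda\uparrow0$. Then $f_\lambda/|\lambda|\to1$ in $L^2(\rho)$, so $\mathbf u(\lambda)$ converges in $L^2$ to a conserved unit vector $\mathbf e$. It is $\boldsymbol\xi(1)/|\boldsymbol\xi(1)|$ for $h=0$ and $-\mathbf e_z\operatorname{sgn}h$ otherwise. Averaging $\dot{\mathbf u}=\lambda\mathbf b\times\mathbf u$ gives $\overline{\mathbf n\times\mathbf u}=0$. In the limit, $\overline{\mathbf n}\times\mathbf e=0$, as found for finite classical baths in Ref. [4]. Altogether,

$$\overline{\mathbf n}=\kappa_0\mathbf e,\qquad\kappa_0=\lim_{\lambda\uparrow0}\mathsf E_\lambda(-1)^\nu=\mathbb E[\mathbf n\cdot\mathbf e\mid Q],\tag{14}$$

with the limit taken in $L^2$.

### C. Result for the quantum model

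By Eq. (14), $\overline{b^z}=b\kappa_0e^z$ is a function of the countably many variables $Q(\lambda)$ with negative rational $\lambda$ and, if $h=0$, of $\boldsymbol\xi(1)$. Any finite set of these variables has a finite exponential moment. Polynomials in them are therefore dense in the corresponding $L^2$ space.

Given $\varepsilon>0$, choose such a polynomial $\Gamma$ within distance $\varepsilon$ of $\overline{b^z}$. Let $\hat\Gamma$ be its conserved quantum counterpart. Equation (4), fact (B), and the convergence of traces give

$$\limsup_{N\to\infty}\|P\hat b^z-\hat\Gamma\|\le\varepsilon.\tag{15}$$

It remains to divide by $H$ in Eq. (3). By Eq. (5),

$$\langle\hat\Gamma^\dagger g(H^2)\hat\Gamma\rangle\to\mathbb E[\Gamma^2g(b^2/4)]\tag{16}$$

for polynomials $g$. Both sides are integrals of $g$ against positive measures, and the limiting measure has an exponential moment. Hence Eq. (16) extends to continuous $g$ of polynomial growth. For $\delta>0$, Eqs. (3), (15), and (16) with $\varepsilon\to0$ yield

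$$\Big\langle\frac{H^2Y^2}{H^2+\delta}\Big\rangle=\frac1{16}\big\|(H^2+\delta)^{-1/2}P\hat b^z\big\|^2\ \longrightarrow\ \mathbb E\,\frac{(\overline{b^z})^2}{4b^2+16\delta}.$$

The left side differs from $\|Y\|^2$ by at most $\frac14\langle\delta/(H^2+\delta)\rangle$. This converges to $\mathbb E[\delta/(b^2+4\delta)]$, which vanishes as $\delta\to0$. Thus $S_\infty^{(N)}\to\frac14\mathbb E(\kappa_0e^z)^2$. Using isotropy for $h=0$, we arrive at our first main result.

**For every coupling distribution of Sec. II A, the limit $S_\infty=\lim_NS_\infty^{(N)}$ exists and equals**

$$\boxed{S_\infty=\begin{cases}\frac1{12}\,\mathbb E\,\kappa_0^2,&h=0,\\[2pt]\frac14\,\mathbb E\,\kappa_0^2,&h\ne0,\end{cases}\qquad\kappa_0=\lim_{\lambda\uparrow0}\mathsf E_\lambda(-1)^\nu.}\tag{17}$$

No spin dynamics is left in this formula. It involves only the Gaussian function (7) and an independent Brownian path.

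The proof also shows that Mazur's inequality becomes tight. For small $\delta$, and then small $\varepsilon$, the operator $Y$ is close in norm to $\frac14H(H^2+\delta)^{-1}\hat\Gamma$ for all large $N$. By Eq. (16) and the density of polynomials, the resolvent can be replaced by a polynomial in $H^2$. Projecting $S_0^z$ onto a conserved operator $X$ gives a bound of at least $\|Y\|^2-\|Y-X\|^2$.

Any prescribed accuracy is therefore reached with a single polynomial in $H$, finitely many $\hat Q(\lambda)$, and, for $h=0$, the scaled total spin. Unlike in Suzuki's equality for a finite system [9], this polynomial does not depend on $N$.

## IV. Explicit upper and lower bounds

Jensen's inequality and Eq. (14) give

$$(\mathbb E\,\mathbf n\cdot\mathbf e)^2\le\mathbb E\kappa_0^2\le\mathbb E(\mathbf n\cdot\mathbf e)^2.\tag{18}$$

### A. Zero magnetic field

Let $\beta$ be the standard deviation of $\rho$ divided by its mean. Then $\mathbf n\cdot\mathbf e$ is a Gaussian sample correlation coefficient with three degrees of freedom and true correlation $\zeta=(1+\beta^2)^{-1/2}$. Its first two moments are [15]

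$$\frac{8\zeta}{3\pi}\,{}_2F_1(\tfrac12,\tfrac12;\tfrac52;\zeta^2)\qquad\text{and}\qquad1-\tfrac23(1-\zeta^2)\,{}_2F_1(1,1;\tfrac52;\zeta^2).$$

In elementary form, Eq. (18) reads

$$\frac4{\pi^2}\big[\beta+(1-\beta^2)\operatorname{arccot}\beta\big]^2\le12S_\infty\le1-2\beta^2(1-\beta\operatorname{arccot}\beta).\tag{19}$$

For the couplings (2), $\beta^2=\frac x2\coth\frac x2-1$. At $x=1$ this gives

$$0.0732<S_\infty<0.0748.$$

The field-field expression of Ref. [11] is $1/12$ times a Mazur bound for the normalized autocorrelation of $\hat b^z$. Its conserved operators include the $z$ component of the total spin, which alone contributes $\zeta^2$ for $N\to\infty$. At $x=1$ the expression is thus at least $\zeta^2/12>0.0770$. It exceeds $S_\infty$ and is not a lower bound.

### B. Finite magnetic fields

For $h\ne0$, the two sides of Eq. (18) differ by the variance of $n^z$, which is $O(J_Q^4/h^4)$ for large fields. Expanding $n^z$ gives $S_\infty=\frac14-J_Q^2/(8h^2)+O(J_Q^4/h^4)$ for every distribution $\rho$.

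## V. Widely spread couplings

We now take $h=0$, the couplings (2), and large $x$. The guiding picture is that successively weaker spins add up to a three-dimensional Brownian motion $\mathbf W_s$. Its direction diffuses at the rate $|\mathbf W_s|^{-2}$, which suggests $|\kappa_0|\approx\exp(-\int|\mathbf W_s|^{-2}ds)$. We turn this picture into upper and lower bounds.

### A. Decomposition into blocks

We realize the Gaussian bath as $\boldsymbol\xi(f)=x^{-1/2}\int_0^xf(e^{-y})\,d\mathbf W_y$ and set $\mathbf W_s=\mathbf W_x$ for $s>x$. With $\lambda=-e^{-z}$, $z=s+i\theta$, and $0\le\theta<\pi$,

$$\mathbf L=x^{-1/2}e^{-z}\mathbf M(z),\qquad\mathbf M(z)=\int_0^x\frac{d\mathbf W_y}{1+e^{y-z}}.\tag{20}$$

We abbreviate $\mathbf u_s=\mathbf u(-e^{-s})$ and introduce the scales

$$\ell=\ln x,\qquad d=\ell^2,\qquad r=\ell^{12},\qquad j_0=\lceil\ell^{14}\rceil,\qquad j_1=\lfloor x/\ell^{12}\rfloor.$$

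Put $\Delta=x/j_1\sim\ell^{12}$, $s_j=j\Delta$, and $r_0=\sqrt{s_{j_0}}\sim\ell^{13}$. For the blocks $[s_j,s_{j+1}]$ with $j_0\le j<j_1$, define

$$R_j=|\mathbf M(s_j)|,\qquad w_j=\frac\Delta{R_j^2},\qquad\varepsilon_j=\frac{\ell^4}{R_j^2},\qquad D_j=1-\mathbb E[\mathbf u_{s_j}\cdot\mathbf u_{s_{j+1}}\mid Q],$$

and $A(y)=\sum_{j:R_j\ge y}w_j$. All these quantities are functions of $Q$. A block is *good* if $R_j\ge r$.

A statement holds *typically* if it fails with probability $O(x^{-p})$ for every $p$. Appendix B shows that the following estimates hold typically. For $s,s'\in[0,2x]$ and $\pi-\theta\ge x^{-2}$,

$$|\mathbf M(s+i\theta)-\mathbf W_s|\le\frac\ell{\sqrt{\pi-\theta}},\qquad|\mathbf W_s-\mathbf W_{s'}|\le\ell\sqrt{1+|s-s'|}.\tag{21}$$

For good blocks and $|s-s_j|,|s'-s_{j+1}|\le d$,

$$\begin{aligned}\mathbb E[\mathbf u_s\cdot\mathbf u_{s'}\mid Q]&=1-D_j+O(\ell^{-3}w_j),\qquad0\le D_j\le C\ell^2w_j,\\ \mathbb E[\mathbf u_{s_j-d}\cdot\mathbf u_{s_j+d}\mid Q]&=1-O(\varepsilon_j),\\ w_j&=(1+O(\ell^{-5}))\int_{s_j}^{s_{j+1}}|\mathbf W_y|^{-2}dy.\end{aligned}\tag{22}$$

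Moreover,

$$A(r)\le C\ell^3,\qquad\sum_{R_j\ge r}D_j\ge A(3r)-C,\qquad\sum_{R_j\ge3r}D_j\le A(r)+C.\tag{23}$$

We assume these estimates below. The exceptional configurations contribute negligibly because $|\kappa|\le1$.

### B. Factorization across a block

Let $F(\lambda,q)$ be odd in $q$, bounded, and harmonic in $\mathbb R^4$ on each sheet. Write $F[s]$ for its value at $\lambda=-e^{-s}$, $q>0$, and $\|F\|_s$ for the supremum of $|F|$ over $|\lambda|\le e^{-s}$. For $s$ in a good block $j$ and $s'\ge s+d$, we claim

$$F[s']=g(s,s')F[s]+O(\varepsilon_j\|F\|_{s-d}),\tag{24}$$

$$\|F\|_{s+d}\le|F[s]|+C\varepsilon_j\|F\|_{s-d},\tag{25}$$

where $g(s,s')\in[-1,1]$ does not depend on $F$. The function $F$ need only be defined for $|\lambda|\le e^{-s+d}$.

To prove this, let $\mathcal S_s$ be the sphere of radius $e^{-s}$ in $\mathbb R^4$, and put $\eta=100\ell^2/R_j^2\ge x^{-2}$. Consider the shell between $\mathcal S_{s+d}$ and $\mathcal S_{s-d}$. Outside the thin cone $\pi-\theta\le\eta$, Eq. (21) gives $|\mathbf M-\mathbf W|\le R_j/10\le|\mathbf W|/5$, so that $\operatorname{Re}\mathbf M^2>0$. The principal root of $\mathbf M^2$ is continuous there. Let $F_+$ be $F$ on the sheet selected by the principal root.

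A Brownian path in $\mathbb R^4$ hits a ball of radius $\delta$ at distance $y$ with probability at most $\delta^2/y^2$. Within the shell, the cone is covered by $Cd/\eta$ balls of radius $C\eta p$, centered at points $p$ on the positive axis. Start the path on $\mathcal S_s$, either at $-e^{-s}$ or uniformly. In both cases the mean inverse square distance to $p$ is at most $p^{-2}$. The path therefore hits this part of the cone, or the sphere $\mathcal S_{s+d}$, with probability at most $C\eta d+e^{-2d}\le C\varepsilon_j$.

Otherwise the path stays on the principal sheet until it reaches $\mathcal S_{s-d}$. By the Poisson kernel, the unconditioned hitting distribution on $\mathcal S_{s-d}$ is uniform up to a factor $1+O(e^{-d})$, for every starting point on $\mathcal S_s$. Optional stopping shows that both $F[s]$ and, in the mean, $F_+$ on $\mathcal S_s$ are within $C\varepsilon_j\|F\|_{s-d}$ of the average of $F_+$ over $\mathcal S_{s-d}$. Hence, with the normalized uniform measure,

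$$\int_{\mathcal S_s}\big|F_+-F[s]\big|\le C\varepsilon_j\|F\|_{s-d}.$$

Now start anywhere on or inside $\mathcal S_{s+d}$ and stop on $\mathcal S_s$. The hitting distribution is again nearly uniform. Thus $F=F[s]\,\mathsf E\chi+O(\varepsilon_j\|F\|_{s-d})$, where $\chi=\pm1$ records whether the path arrives on the principal sheet. This proves Eqs. (24) and (25).

We determine $g$ by inserting a function whose values are known. For $\mu<0$, consider the bath with couplings $f_\mu(a)\in[0,1]$. Its field $\mathbf b$ is $\mathbf L(\mu)$. Its Lax vector at $\lambda'=\lambda/(1-\lambda/\mu)$ is $\mathbf L(\lambda)$, because $f_{\lambda'}\circ f_\mu=f_\lambda$.

Let $\kappa'$ be the function (10) of this bath. Since $\operatorname{Im}\lambda'=\operatorname{Im}\lambda/|1-\lambda/\mu|^2$, the function

$$F(\lambda,q)=\kappa'(\lambda',q)\,|1-\lambda/\mu|^{-2}$$

is harmonic in $\mathbb R^4$ for $|\lambda|<|\mu|$. Choose $\mu=-e^{-s_j+d}$. Then $\|F\|_{s_j}\le2$, and Eq. (13) for the new bath gives $F[s]=\mathbb E[\mathbf u_{s_j-d}\cdot\mathbf u_s\mid Q]+O(e^{-d})$ for $s\ge s_j$. Equations (22) and (24) yield

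$$g(s_j+d,\,s_{j+1}\pm d)=1-D_j+O(\ell^{-3}w_j).\tag{26}$$

### C. Upper bound

Take $F=\kappa$. Use Eq. (25) at $s=s_{j+1}-d$ and Eq. (24) at $s=s_j+d$. For a good block,

$$\|\kappa\|_{s_{j+1}}\le(1-D_j+C\ell^{-3}w_j)\,\|\kappa\|_{s_j}.$$

For all other blocks, $\|\kappa\|_{s_{j+1}}\le\|\kappa\|_{s_j}$. Multiplying these inequalities and using Eq. (23) gives $|\kappa_0|\le Ce^{-A(3r)}$.

Every block in which $|\mathbf W|$ reaches $r_0$ has $R_j\ge3r$. The interval $[0,s_{j_0}]$ contributes at most $1$ to the integral in the next formula. By Eqs. (22) and (23) and Appendix C,

$$\mathbb E\kappa_0^2\le C\,\mathbb E\exp\Big(-2\int_0^x\frac{1\{|\mathbf W_s|\ge r_0\}}{|\mathbf W_s|^2}ds\Big)+O(x^{-2})\le C\Big(\frac{r_0^2}x\Big)^\alpha.\tag{27}$$

Here $\alpha$ is the positive solution of

$$2\alpha(2\alpha+1)=4.\tag{28}$$

### D. Lower bound

Put $k_j=\kappa[s_j+d]$ and

$$\Phi=e^{-2A(r)}\,1\{R_{j_0}\ge r_0,\ R_j\ge3r\text{ for all }j\}.$$

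The event $|\mathbf W_{s_{j_0}}|\ge2r_0$ has a fixed positive probability. Require in addition that $|\mathbf W|\ge r_0$ at all later times. Equations (21)–(23) and Appendix C then give

$$\mathbb E\Phi\ge c\,(r_0^2/x)^\alpha.\tag{29}$$

We first show that the initial value $k_{j_0}$ is not too small. Since $\Phi$ depends only on $Q$, Eq. (13) gives

$$\mathbb E[k_{j_0}\Phi]=\mathbb E[\mathbf n\cdot\mathbf u_{s_{j_0}+d}\,\Phi].\tag{30}$$

Condition on the path $\mathbf W_s$ for $s\ge s_*=s_{j_0}-d$. By Eq. (20), this fixes each $\mathbf M(s)$ with $s\ge s_{j_0}$ up to a Gaussian error of variance at most $e^{-2d}$ per component. The $R_j$ have bounded densities. Dropping these errors thus changes $\mathbf u_{s_{j_0}+d}\Phi$ by less than any power of $1/x$ in $L^1$.

Under this conditioning, $\sqrt x\,\mathbf b=\int_0^xe^{-y}d\mathbf W_y$ is an isotropic Gaussian vector with variance at most $1$ per component. Its mean is typically $\mathbf W_{s_*}/s_*+O(e^{-s_*/2})$. The mean direction of such a vector is parallel to its mean $\mathbf v$ and has length at least $c\min(1,|\mathbf v|)$.

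Where $\Phi>0$, Eq. (21) gives $|\mathbf v|\ge c/r_0$ and shows that the angle between $\mathbf v$ and $\mathbf u_{s_{j_0}+d}$ tends to zero. Hence $\mathbb E[k_{j_0}\Phi]\ge2c_1\mathbb E\Phi/r_0$ for some $c_1>0$. The Cauchy–Schwarz inequality implies

$$\mathbb E\big[k_{j_0}^2\Phi\,;\ |k_{j_0}|\ge c_1/r_0\big]\ge3c_1^2r_0^{-2}\,\mathbb E\Phi.\tag{31}$$

Next we propagate this value. Assume $\Phi>0$ and $|k_{j_0}|\ge c_1/r_0$. Equations (24)–(26) read

$$\begin{aligned}k_{j+1}&=\big(1-D_j+O(\ell^{-3}w_j)\big)k_j+O(\varepsilon_j\|\kappa\|_{s_j}),\\ \|\kappa\|_{s_{j+1}}&\le|k_j|+C\varepsilon_j\|\kappa\|_{s_j}.\end{aligned}\tag{32}$$

In the first step, $\varepsilon_{j_0}\le\ell^4/r_0^2=o(|k_{j_0}|)$. Thus $|k_{j_0+1}|\ge|k_{j_0}|/2$, and $\|\kappa\|_{s_j}\le2|k_j|$ holds for $j=j_0+1$.

Since $D_j$, $w_j$, and $\varepsilon_j$ are uniformly small, Eq. (32) preserves the latter inequality. Each later step therefore gives $|k_{j+1}|\ge(1-D_j-C\ell^{-3}w_j)|k_j|$. By Eqs. (22) and (23), $\sum_jD_j^2\to0$, and

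$$k_{j_1}^2\ge c\,k_{j_0}^2\,\Phi.\tag{33}$$

Finally, $k_{j_1}=\kappa[x+d]$, and $\mathbf M(x+d)-\mathbf W_x$ has variance at most $e^{-2d}$ per component. By Eqs. (13) and (14), $k_{j_1}-\kappa_0$ is smaller than any power of $1/x$ in $L^2$. Equations (29), (31), and (33) now give $\mathbb E\kappa_0^2\ge c\,r_0^{-2}(r_0^2/x)^\alpha$.

We combine this with Eq. (27) and $r_0^2\sim\ell^{26}$ to obtain our second main result.

**For $h=0$, the couplings (2), and all sufficiently large $x$,**

$$\boxed{\frac{(\ln x)^{-6}}{x^\alpha}\le S_\infty(x)\le\frac{(\ln x)^{21}}{x^\alpha},\qquad\alpha=\frac{\sqrt{17}-1}4.}\tag{34}$$

The powers of the logarithm are not optimized. The persisting correlation exceeds both the analytic lower bound of order $1/x$ and the fitted law $\ln(x)/x$ of Ref. [11] by a power of $x$.

## VI. Conclusions

We have determined the persisting correlation of the quantum CSM in the limit of an infinite bath, for general bounded nonnegative couplings and any field. The Gaudin charges and the total spin account for all of it. The gap left by earlier Mazur bounds is closed by nonlinear functions of these known operators.

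For widely spread couplings, the same nonlinear dependence produces the irrational exponent in Eq. (34). It is the exponent of a three-dimensional Brownian motion in the potential $2/|\mathbf W|^2$.

The heuristic replacement $x\to\ln t$ [4,11] suggests a decay proportional to $(\ln t)^{-\alpha}$ for a bath without a weakest coupling. We have not proved this statement about finite times. The rate of convergence in $N$ also remains open.

## Appendix A: Properties of the Gaussian flow

Let $\mathcal H$ be the Hilbert space of $\mathbb R^3$-valued continuous functionals on $H^1[0,1]$ that depend only on the restriction of $f$ to the support of $\rho$. For an orthonormal basis $(e_i)$ of $H^1$, the sum $\sum_ie_i(a)^2$ is bounded in $a$. Hence $\mathbb E\|\xi\|^2<\infty$, and $\boldsymbol\xi$ is a nondegenerate Gaussian element of $\mathcal H$. By Fernique's theorem, $\mathbb Ee^{C\|\xi\|}<\infty$ for all $C$ [16].

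The right side of Eq. (6) is a continuous polynomial vector field $V$ of degree two on $\mathcal H$, and it conserves $b$. Let $O_t(a)$ be the rotation solving $\dot O=a\,\mathbf b_t\times O$ with $O_0=1$. In components, $\xi_t^i(f)=\sum_k\xi_0^k(fO_t^{ik})$. Since $\|\partial_aO_t\|\le b|t|$, the growth bound in (A) follows, and with it global existence of the flow $\phi_t$.

Gronwall's inequality further gives $\|D\phi_t\|\le Ce^{C\|\xi\|}$ when $b$ and $t$ are bounded.

Let $\mathcal D$ consist of the $C^1$ functions with $|G|+\|DG\|\le Ce^{C\|\xi\|}$. For $G\in\mathcal D$, the function $\mathcal LG=DG\cdot V$ is an $L^2$ limit of $\mathcal L$ applied to polynomials. To see this, let $\pi_m$ be finite-rank orthogonal projections increasing to the identity. Then

$$\mathcal L(G\circ\pi_m)=DG(\pi_m\xi)\cdot\pi_mV(\xi)\to\mathcal LG$$

in $L^2$ by dominated convergence. For fixed $m$, polynomials are dense in the Gaussian Sobolev space $W^{1,4}$ [16], and $\|V\|\in L^4$. Hölder's inequality completes the approximation.

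For polynomials, $\mathbb E\mathcal LG=0$, because it is a limit of traces of commutators. The same therefore holds on $\mathcal D$. Apply it to $G=\omega(b^2)F\circ\phi_t$, where $\omega$ is smooth with compact support and $F$ is a $C^1$ function with $F$ and $DF$ bounded. This shows that $\mathbb E[\omega\,F\circ\phi_t]$ is independent of $t$. Letting $\omega\uparrow1$ proves the invariance of the measure and completes (A).

For (B), take $G=-\omega(b^2)\int_0^T(1-t/T)\,b_t^z\,dt\in\mathcal D$. Integration by parts gives

$$\mathcal LG=\omega(b^2)\Big(b^z-\frac1T\int_0^Tb_t^z\,dt\Big).$$

Let $T\to\infty$ and $\omega\uparrow1$.

## Appendix B: Static estimates

By Eq. (20), each component of $\mathbf M(s+i\theta)-\mathbf W_s$ is Gaussian with variance at most

$$\int_{\mathbb R}\Big|\frac1{1+e^{y-i\theta}}-1\{y<0\}\Big|^2dy\le\frac C{\pi-\theta}.$$

At given points, the inequalities (21) with halved right sides thus fail with probability at most $Ce^{-c\ell^2}$. Take a union bound over a grid of mesh $x^{-20}$. Between grid points, use the Brownian modulus of continuity and the bound $|\mathbf M'|\le Cx^7\sup|\mathbf W|$, which follows by integration by parts. This proves Eq. (21).

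On each block, $|\mathbf W_s|=R_j+O(\ell^7)$, which gives the last line of Eq. (22). The total time that $\mathbf W$ spends in a ball of radius $y$ has an exponential tail on the scale $y^2$. It is therefore typically at most $\ell^2y^2$. Summing over $O(\ell)$ dyadic radii gives $A(r)\le C\ell^3$.

Let $\mathbf T_j$ be the part of $\mathbf W_{s_{j+1}}-\mathbf W_{s_j}$ perpendicular to $\mathbf W_{s_j}$. Then $|\mathbf T_j|\le C\ell^7$. For a good block and $s,s'$ as in Eq. (22), expanding the unit vectors with Eq. (21) gives $\mathbf u_{s'}-\mathbf u_s=\mathbf T_j/|\mathbf W_{s_j}|+O(\ell^2/R_j)$. Consequently,

$$1-\mathbf u_s\cdot\mathbf u_{s'}=\frac{|\mathbf T_j|^2}{2|\mathbf W_{s_j}|^2}+O(\ell^{-3}w_j).\tag{B1}$$

Likewise, $|\mathbf u_{s_j+d}-\mathbf u_{s_j-d}|\le C\ell^2/R_j$.

Given the past, $E_j=|\mathbf T_j|^2/(2\Delta)$ is exponentially distributed with mean one. The weights $\tilde w_j=\Delta|\mathbf W_{s_j}|^{-2}1\{|\mathbf W_{s_j}|\ge2r\}$ are known from the past and are at most $\ell^{-12}$. Since $\mathbb Ee^{y(E_j-1)}\le e^{y^2}$ for $|y|\le1/2$,

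$$\mathbb E\exp\Big(\pm\ell^2\sum_j\tilde w_j(E_j-1)-\ell^4\sum_j\tilde w_j^2\Big)\le1.$$

Typically $\ell^4\sum\tilde w_j^2\le C\ell^{-5}$, so that $|\sum\tilde w_j(E_j-1)|\le1$ typically. The condition $|\mathbf W_{s_j}|\ge2r$ follows from $R_j\ge3r$ and implies $R_j\ge r$. Together with Eq. (B1), this proves Eqs. (22) and (23) with the conditional expectations omitted.

To restore them, suppose that $X\le X'$ holds typically and that both variables are bounded by a power of $x$. Markov's inequality applied to $\mathbb E[(X-X')_+\mid Q]$ shows that $\mathbb E[X\mid Q]\le\mathbb E[X'\mid Q]+x^{-10}$ holds typically. The $R_j$ are functions of $Q$, and typically $R_j\le x$, so the extra term is absorbed in the stated errors.

## Appendix C: Brownian motion in an inverse square potential

By scaling, take the radius $r_0$ to be $1$ and the time to be $T\ge1$. Put $R=|\mathbf W|$ and $\gamma=2\alpha$, so that $\gamma(\gamma+1)=4$.

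For the upper bound, let $\mathcal V=2R^{-2}1\{R\ge1\}$. Define $\varphi=1$ for $R\le1$ and

$$\varphi=\frac{(\gamma+1)R^\gamma+\gamma R^{-\gamma-1}}{2\gamma+1}\qquad\text{for }R\ge1.$$

This function is $C^1$ and nondecreasing, and it solves $\frac12\nabla^2\varphi=\mathcal V\varphi$. Choose $R_*$ such that $R\varphi'/\varphi\ge\alpha$ for $R\ge R_*$. For $f=\varphi\,\Theta^{-\alpha}$ with $\Theta=t+R_*^2+R^2$,

$$\Big(\partial_t-\tfrac12\nabla^2+\mathcal V\Big)f=\frac{2\alpha f}\Theta\Big[1+\frac{R\varphi'}\varphi-(\alpha+1)\frac{R^2}\Theta\Big]\ge0.$$

For $R\le R_*$, the inequality follows from $R^2/\Theta\le1/2$. Moreover, $f\ge c$ at $t=0$. Itô's formula gives

$$\mathbb E_0\exp\Big(-\int_0^T\mathcal V\,dt\Big)\le f(T,0)/c\le CT^{-\alpha},$$

which is used in Eq. (27).

For the lower bound, start at $R_0\ge2$. The Girsanov transformation with $R^\gamma$ turns $R$ into a Bessel process of dimension $3+2\gamma<7$ [17], with expectation $\tilde{\mathbb E}$:

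$$\mathbb E\Big[e^{-2\int_0^TR^{-2}dt};\ \min R\ge1\Big]=\tilde{\mathbb E}\Big[(R_0/R_T)^\gamma;\ \min R\ge1\Big].$$

This process reaches $1$ with probability $R_0^{-1-2\gamma}<1/2$. By Markov's inequality, $R_T^2\le4(R_0^2+7T)$ with probability at least $3/4$. The expectation is therefore at least $\frac14[R_0^2/(4R_0^2+28T)]^\alpha\ge cT^{-\alpha}$, which is used in Eq. (29).
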